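# Rigorous critical temperatures for Ising models on high dimensional lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the critical point of the nearest-neighbor Ising model on hypercubic lattices of dimension $d\ge5$ by a closed formula with a proven error. If $p$ is the return probability of the simple random walk, then $0\le\coth2\beta_c-d+(d-1)p\le 5/d^3$. The left inequality extends a recent three-dimensional bound of Qiu. The right one is new. For $d=5,6,7$ we sharpen it to $\beta_c>0.113602,\ 0.092227,\ 0.077692$, which improves the bounds obtained from Fisher's comparison with self-avoiding walks. As $d\to\infty$ our lower bound reproduces five terms of the Fisher–Gaunt series, while Fisher's inequality can reproduce only three. We also enclose the critical energy. The method does not apply for $d\le4$.

## I. INTRODUCTION

The critical temperature is among the first quantities one wants to know about a spin system. For the Ising model above two dimensions no exact value is available, and one relies on simulations, series expansions or approximate formulas. None of these comes with a guaranteed error.

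Kryzhanovsky, Litinskii and Egorov [1] approximated the distribution of energies at fixed magnetization by a Gaussian. For the hypercubic lattice with $q=2d$ neighbors their $m$-vicinity method gives

$$\beta_c\approx\tfrac12\left(1-\sqrt{1-4/q}\right).\tag{1}$$

For $d=5,6,7$ this is within about one percent of the simulations [2], and a fitted parameter improves the agreement. The $1/d$ expansion of Fisher and Gaunt [3] is more accurate, but it is a formal series and gives no bound in any particular dimension.

Rigorous results are fewer. Fisher [4] proved $\tanh\beta_c\ge1/\mu$, where $\mu$ is the connective constant of self-avoiding walks; upper bounds on $\mu$ are given in [5, 6]. The infrared bound [7] estimates $\beta_c$ from above. Qiu [8] recently improved both estimates for $d=3$ by a computer-assisted proof. One of his tools is a sharper infrared bound, whose derivation is not specific to three dimensions. For $d\ge5$, as far as we know, Fisher's inequality has remained the best lower bound on $\beta_c$.

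In the present paper we show that for $d\ge5$ the sharper infrared bound is almost attained. This gives a lower bound on $\beta_c$ in terms of the ordinary random walk.

In Sec. II we state the result. In Sec. III we introduce two small parameters and use them to compare the spin correlations pointwise with random walk hitting probabilities. In Sec. IV we derive an inequality for the susceptibility that contains the Onsager reaction term [9] and an explicit remainder. That section uses the random current methods of [10–12]; a related decomposition underlies the lace expansion [13]. In Sec. V we combine the two ingredients. Sec. VI compares the result with simulations and earlier bounds, and Sec. VII discusses its scope. The random walk estimates are in the Appendix.

## II. MODEL AND MAIN RESULT

The spins $\sigma_x=\pm1$, $x\in\mathbb Z^d$, have the weight $\exp(\beta\sum\sigma_x\sigma_y)$, where the sum runs over bonds. We set

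$$z=1/q,\qquad t=\tanh\beta,\qquad K=t/(1-t^2).$$

For $\beta<\beta_c$ let $G(x,y)=G(x-y)=\langle\sigma_x\sigma_y\rangle$ and $\chi=\sum_xG(x)$. Let $g$ be the nearest-neighbor correlation and $u=g-t$. We label a site by its nonzero coordinates, as in $(2,1)$ or $(1^4)=(1,1,1,1)$. The norms $|x|$ and $|x|_1$ are the Euclidean and the $\ell^1$ norm.

Let $\varepsilon(k)=\sum_i(1-\cos k_i)$, and let $\int$ denote the average over the Brillouin zone. For $d\ge5$ both integrals

$$W=d\int\varepsilon^{-1},\qquad B=d^2\int\varepsilon^{-2}$$

are finite. The probability $\Gamma(x)$ that a simple random walk started at $x$ hits the origin has the Fourier transform $d/(W\varepsilon)$. It is harmonic off the origin and satisfies $\Gamma(x+y)\ge\Gamma(x)\Gamma(y)$. The return probability is $p=\Gamma(1)=1-1/W$. We put

$$A_d=d-(d-1)p,\qquad \Delta=\coth2\beta-A_d .$$

**Theorem.** *For every $d\ge5$, at $\beta=\beta_c$,*

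$$0\le\Delta\le5/d^3.\tag{2}$$

*For $d=5,6,7$ one has $\Delta<0.0175,\ 0.0063,\ 0.0024$, respectively. As $d\to\infty$, one has $\Delta\le z^3(1+O(z))$.*

For $d=3$ the inequality $\Delta\ge0$ is the single-site bound of [8], and we claim no novelty for it in other dimensions. Our contribution is the upper bound on $\Delta$.

Besides Griffiths' inequalities and Fisher's bound, we use the following facts.

- **GHS inequality** [14]. The covariance of two spins decreases when nonnegative fields are increased.
- **Monotonicity** [15]. $G(x)$ decreases in each $|x_i|$, and $G(x+e_1-e_2)\le G(x)$ if $x_1\ge x_2$. In particular, $G(x)\le G(1^j)$ when $|x|_1\ge j$ and $j\le d$.
- **Sharpness** [16]. The susceptibility is finite for $\beta<\beta_c$ and diverges as $\beta\uparrow\beta_c$. Below $\beta_c$ the Gibbs state is unique, and the finite-size criterion gives exponential decay of correlations uniformly on wide periodic cylinders.

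We derive all inequalities for $\beta<\beta_c$ and then let $\beta\uparrow\beta_c$. Correlations at $\beta_c$ mean these monotone limits.

## III. SMALL PARAMETERS OF THE METHOD

### A. Sum rule for the transfer matrix

Put $C=\coth2\beta-g$. We first show that

$$s(k)=C/\hat G(k)-\varepsilon(k)\quad\text{is positive and nondecreasing in each }k_i\in[0,\pi].\tag{3}$$

Positivity of $s$ is the infrared bound of [8]. The monotonicity comes from the standard spectral representation (see, for example, [17]) once its total weight is computed exactly.

Consider the cylinder $\mathbb Z\times(\mathbb Z/\ell\mathbb Z)^{d-1}$ with even $\ell$. Its transfer matrix is

$$\mathsf T=U^{1/2}\,\Pi\,U^{1/2},\qquad \Pi=\prod_y\left(e^\beta+e^{-\beta}f_y\right),$$

where $U$ is diagonal and $f_y$ flips the spin at $y$. The matrix $\mathsf T$ is positive definite. We normalize it so that its top eigenvector satisfies $\mathsf T\psi=\psi$.

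The vector $v=\ell^{-(d-1)/2}\sum_ye^{ik_\perp y}\sigma_y\psi$ is orthogonal to $\psi$ by the spin-flip symmetry. Expanding it in eigenvectors, we obtain

$$\hat G_\ell(k)=\sum_{n\in\mathbb Z}e^{ik_1n}\langle v,\mathsf T^{|n|}v\rangle=\sum_j\frac{\nu_j}{a_j+1-\cos k_1},\qquad \sum_j\nu_j=\tfrac12\langle v,(\mathsf T^{-1}-\mathsf T)v\rangle,\tag{4}$$

with $\nu_j\ge0$ and $a_j>0$.

A computation with $2\times2$ matrices gives $\Pi\sigma_x\Pi^{-1}=(\coth2\beta+f_x/\sinh2\beta)\sigma_x$. Hence $\tilde\sigma_x=\mathsf T\sigma_x\mathsf T^{-1}$ commutes with $\sigma_y$ for $y\ne x$, and its anticommutator with $\sigma_x$ is $2\coth2\beta$. Moreover,

$$\langle\sigma_x\psi,\mathsf T^{-1}\sigma_y\psi\rangle=\langle\psi,\tilde\sigma_x\sigma_y\psi\rangle,\qquad \langle\sigma_x\psi,\mathsf T\sigma_y\psi\rangle=\langle\psi,\sigma_y\tilde\sigma_x\psi\rangle .$$

The difference of these two numbers is zero for $x\neq y$. For $x=y$ it is $2(\coth2\beta-g_\ell)$, where $g_\ell$ is the nearest-neighbor correlation along the axis. Therefore $\sum_j\nu_j=\coth2\beta-g_\ell$ for every $k_\perp$.

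By the Cauchy–Schwarz inequality, the derivative of $1/\hat G_\ell$ with respect to $1-\cos k_1$ is at least $1/\sum_j\nu_j$. Conditioning on one sublattice shows that $\hat G_\ell\ge1/(2\cosh^2q\beta)$. By sharpness, $\hat G_\ell\to\hat G$ and $g_\ell\to g$ as $\ell\to\infty$. Thus $s$ is nondecreasing in $k_1$, and by symmetry in every $k_i$. Since $s(0)=C/\chi>0$, Eq. (3) follows.

### B. Comparison with the random walk

Define $E(x)=(CW/d)\,\Gamma(x)-G(x)$. Its Fourier transform is

$$\hat E=\frac C\varepsilon-\hat G=\frac{C\varphi}{\varepsilon^2},\qquad\varphi=\frac{s\varepsilon}{s+\varepsilon}.$$

By Eq. (3), $\varphi$ is nonnegative and nondecreasing in each $k_i$. Consequently,

$$\delta:=\int\hat E=\frac{CW}d-1\ge0,\qquad \eta:=\int\varepsilon\hat E=C-d(1-g)\le2d\delta .$$

The density $\varepsilon^{-2}$ on $[0,\pi]^d$ is integrable. It satisfies the FKG lattice condition because $\varepsilon(k\vee k')\,\varepsilon(k\wedge k')\le\varepsilon(k)\,\varepsilon(k')$. Nondecreasing functions are therefore positively correlated under it [18]. For every bounded nondecreasing $F$ this gives

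$$\int F\hat E\ \ge\ \delta\,\frac{d^2}{B}\int\frac F{\varepsilon^2}.\tag{5}$$

Fix any number $\bar B\ge B$ and put

$$\omega=W/\bar B,\qquad\lambda=\bar B/W^2,\qquad\Omega=(d-1)/W+\omega,\qquad \xi=\eta/d-\omega\delta .$$

Our small parameters are $\delta$ and $\xi$. Eq. (5) with $F=\varepsilon$ shows that $\xi\ge0$, and $\eta\le2d\delta$ shows that $\xi\le(2-\omega)\delta$. Solving the definitions for $g$ and $\coth2\beta=C+g$, we find

$$g=p-\left(W^{-1}-\omega\right)\delta+\xi,\qquad\Delta=\Omega\delta+\xi,\qquad 0\le\xi\le\frac{(2-\omega)\Delta}{A_d+1}.\tag{6}$$

In particular, $\Delta\ge0$.

Next take $F=\sum_ix_i^2(1-\cos k_i)+\prod_i\cos k_ix_i$. This function is nondecreasing, since $|\sin nk|\le|n|\sin k$ on $[0,\pi]$. Eq. (5) becomes

$$E(x)+|x|^2\frac\eta d\ \ge\ \delta\left[\frac{(\Gamma*\Gamma)(x)}{(\Gamma*\Gamma)(0)}+|x|^2\frac WB\right].$$

The ratio in brackets is at least $\Gamma(x)$, because $\Gamma(x-y)\ge\Gamma(x)\Gamma(y)$. As $G=(1+\delta)\Gamma-E$, we arrive at the pointwise bound

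$$G(x)\le\Gamma(x)+|x|^2\xi .\tag{7}$$

Finally, $\hat G\le C/\varepsilon$ and Parseval's identity give

$$V:=\sum_{|x|_1\ge2}G(x)^2\le\lambda(1+\delta)^2-1-qg^2.\tag{8}$$

## IV. INEQUALITY FOR THE SUSCEPTIBILITY

### A. Removal of a bond

In this section $a,b,c$ denote neighbors of the origin. Let $G_a$ be the two-point function with the bond $(0,a)$ removed, and let $\gamma=G_a(0,a)$. The weight of that bond is proportional to $1+t\sigma_0\sigma_a$, so

$$G(a,x)=\frac{G_a(a,x)+tG_a(0,x)}{1+t\gamma},$$

and the same holds with $0$ and $a$ exchanged. It follows that

$$\gamma=\frac u{1-tg},\qquad1+t\gamma=\frac{1-t^2}{1-tg},\qquad G_a(a,x)=\frac{G(a,x)-tG(0,x)}{1-tg},\tag{9}$$

$$\frac{t\,[G_a(a,x)-\gamma G_a(0,x)]}{(1+t\gamma)^2}=K\,[G(a,x)-gG(0,x)].\tag{10}$$

These identities also hold in a finite box, with the finite-volume values of $g$ and $\gamma$ for the given bond. On $\mathbb Z^d$, Eq. (9) gives

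$$\sum_xG_a(a,x)=\theta\chi,\qquad\theta=\frac{1+t\gamma}{1+t}.\tag{11}$$

### B. Decomposition at the origin

We work in a large box with free boundary conditions. A current $n$ assigns nonnegative integers to the bonds and has the weight $\prod\beta^{n_e}/n_e!$. Its sources are the sites at which the total current is odd. For a pair of currents, connections refer to the bonds with $n_1+n_2>0$.

The switching lemma [10, 14] states that, on the event that $y$ and $y'$ are connected, one may take the symmetric difference of both source sets with $\{y,y'\}$ without changing the total weight. Further conditions on $n_1+n_2$ may be imposed on both sides.

For $x\ne0$, $G(0,x)$ is the weight of the pairs with sources $\{0,x\}$ and $\emptyset$, divided by the square of the partition function. Let $\mathcal C$ be the cluster of $x$ after the origin is deleted. The flux from $\mathcal C$ to the origin is odd for $n_1$ and even for $n_2$. Among the occupied bonds joining $\mathcal C$ to the origin, exactly one of the following situations therefore occurs.

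**1)** There is a single bond $(0,a)$. On it $n_1$ is odd and $n_2$ is even, which contributes $\sinh\beta\cosh\beta$. The remaining currents have sources $\{a\}\triangle\{x\}$ and $\emptyset$, and they do not connect $a$ to $0$. Removing the bond divides the partition function by $(1+t\gamma)\cosh\beta$. By the switching lemma, the contribution is exactly the expression (10).

**2)** Some bond $(0,a)$ carries an even total current. The two currents on it are both even or both odd, and each case has the weight $\sinh^2\beta$. In the first case the remaining sources are $\{0,x\}$ and $\emptyset$, and $a$ is connected to $x$. In the second they are $\{a\}\triangle\{x\}$ and $\{0,a\}$. After switching in the first case, we see that the contribution is at most

$$\sum_a\frac{2t^2\gamma\,G_a(a,x)}{(1+t\gamma)^2}.\tag{12}$$

**3)** All the bonds carry odd total currents, and their number $N$ is odd and at least 3. We estimate this contribution in the next subsection.

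Keeping only situation 1) and letting the box grow, we obtain

$$K\sum_aG(a,x)\le(1+qKg)\,G(x)\quad(x\ne0),\qquad qK(1-g)\le1.\tag{13}$$

The second inequality is the sum of the first over $x$.

### C. Three or more bonds

Given $n_1+n_2$, regard it as a multigraph. Then $n_1$ is a uniformly chosen subgraph with the prescribed sources. Any two of the $N$ bonds lie on a cycle that contains no other bond at the origin. Taking symmetric differences with such cycles shows that the parities of $n_1$ on the $N$ bonds are uniform among the vectors with odd sum.

The mean number of triples on which $n_1$ is odd and $n_2$ is even is thus $1/4$ for $N=3$, and $\binom N3/8$ for $N\ge5$. So we may count such triples $\{a,b,c\}$ with a factor 4.

Remove the three bonds, and let $H'$ be the remaining graph and $G'$ its two-point function. The removal yields a factor at most $t^3$, by Griffiths' inequality for the partition function. The sites $a,b,c,x$ are connected in $H'$. After switching $\{b,c\}$, what remains is the normalized weight of the pairs with sources $\{a\}\triangle\{x\}$ and $\{b,c\}$ in which $a$ is connected to $b$.

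Conditioning on the cluster $\mathcal D$ of $b$ in the complementary event, we find that this weight equals

$$G'(b,c)\;\mathbb E\left[G'(a,x)-G_{H'\setminus\mathcal D}(a,x)\right].\tag{14}$$

Here $\mathbb E$ refers to pairs with sources $\emptyset$ and $\{b,c\}$. A two-point function is zero if one of its arguments has been deleted.

For any graph $H$ and site $w$,

$$G_H(a,x)-G_{H\setminus w}(a,x)\le G_H(a,w)\,G_H(w,x).$$

This is an equality if $w\in\{a,x\}$. Otherwise, fixing $\sigma_w=+1$ produces nonnegative fields on $H\setminus w$. The resulting covariance of $\sigma_a$ and $\sigma_x$ is $G_H(a,x)-G_H(a,w)G_H(w,x)$, and by GHS it is at most $G_{H\setminus w}(a,x)$.

Delete the sites of $\mathcal D$ one at a time, starting with $b$, so that each later site is adjacent to an earlier one. When a site $w$ is deleted, the current graph already lacks a bond at $w$; for $w=b$ this is the bond $(0,b)$. By Eq. (11) and Griffiths' inequality, $\sum_xG_H(w,x)\le\theta\chi$ at each step. The switching lemma also gives $G'(b,c)\,\mathbb P(w\in\mathcal D)=G'(b,w)G'(c,w)$.

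Hence situation 3), summed over $x$, contributes at most $T\chi$, where

$$T=4\theta\sum_w\sum_{\{a,b,c\}}t^3\,G'(a,w)\,G'(b,w)\,G'(c,w)\tag{15}$$

and $G'$ may now be taken in infinite volume. This is Aizenman's tree diagram bound [10], with an additional factor $\theta$ and with distinct bonds only.

We sum the three contributions over $x\ne0$, let the box grow, and divide by $\chi$. Using Eqs. (9) and (11), we get

$$1-qK(1-g)-2qK^2(1-t)u\le T+1/\chi .$$

Since $C=1/(2K)-u$, we have $2K\eta=1-2Ku-qK(1-g)$. The last inequality therefore takes the form

$$qK(\omega\delta+\xi)\le R+T+1/\chi,\qquad R=2Ku\,\frac{(q-1)t-1}{1+t}.\tag{16}$$

### D. Summation over the lattice

Put $c_n=(1-1/n)(1-2/n)/6$. For $n$ nonnegative numbers with sum $\rho$, the second and third elementary symmetric functions are at most $(n-1)\rho^2/(2n)$ and $c_n\rho^3$. We also have $G'(a,w)\le G_a(a,w)$. Eqs. (9) and (13) imply

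$$t\sum_aG_a(a,w)\le\alpha\,G(w)\quad(w\ne0),\qquad\alpha=1+(q+1)t\gamma.\tag{17}$$

We split the double sum in Eq. (15) into three parts.

**1)** Let $w$ be a neighbor of the origin that is not in the triple. By Eq. (17),

$$t\sum_{b\ne w}G_b(b,w)\le\alpha g-t=(1+qtg)\gamma .$$

For $w=0$ the corresponding sum is $qt\gamma$, which obeys the same bound by Eq. (13). Together these terms give at most $(q+1)c_q(1+qtg)^3\gamma^3$.

**2)** Let $w$ belong to the triple. Then $G'(b,w)\le m_b$, where $m_b$ is the correlation of $b$ and $w$ with both bonds $(0,b)$ and $(0,w)$ removed. In that graph, $b$ and $w$ have by symmetry the same correlation $\gamma_2\le\gamma$ with the origin. Restoring the bond $(0,w)$ gives

$$G_b(b,w)=\frac{m_b+t\gamma_2}{1+t\gamma_2},\qquad\gamma=\frac{\gamma_2+tm_b}{1+t\gamma_2}.$$

Hence $m_b\le[G_b(b,w)-t\gamma]/(1-tg)$. Summing over $b\ne w$, we obtain

$$t\sum_bm_b\le\alpha_1\gamma,\qquad\alpha_1=\alpha+\frac{2t^2}{1-tg}.$$

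These terms give at most $q(q-2)\,t\,\alpha_1^2\gamma^2/[2(q-1)]$.

**3)** A site with $|w|_1\ge2$ gives at most $c_q\alpha^3G(w)^3$. We can do better at the $q(q-2)/2$ sites of type $(1,1)$. There, two of the numbers $tG_a(a,w)$ are equal to

$$X=t\,\frac{g-tG(1,1)}{1-tg}.$$

Let $\rho$ be the sum of the others. If $\alpha G(1,1)<4X$, then $\rho\le2X$. The third symmetric function is at most

$$X^2\rho+\frac{q-3}{q-2}X\rho^2+c_q\rho^3\le c_q\left[(2X+\rho)^3-8X^3\right].$$

The last step holds because, for $q\ge10$, we have $12c_q-1\ge0.44$ and $(q-3)/(q-2)-6c_q\le0.2$.

We collect these estimates in Eq. (16) and let $\beta\uparrow\beta_c$. At the critical point,

$$qK(\omega\delta+\xi)\le L+4\theta c_q\left(\alpha^3S-Y\right),\tag{18}$$

where

$$L=R+4\theta\left[\frac{q(q-2)}{2(q-1)}\,t\alpha_1^2\gamma^2+(q+1)c_q(1+qtg)^3\gamma^3\right],\qquad S=\sum_{|x|_1\ge2}G(x)^3 .$$

We may always take $Y=0$. If $\alpha G(1,1)<4X$, we may take $Y=4q(q-2)X^3$. In both cases $\alpha^3S-Y\ge0$. We write $P=4\theta c_q\alpha^3$.

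## V. CRITICAL POINT

From now on $\beta=\beta_c$.

### A. The sum of cubes

For any $h\ge0$,

$$S\le hV+\sum_{|x|_1\ge2}G(x)^2\,(G(x)-h)_+ .\tag{19}$$

Suppose that $G(x)\le\Gamma_0+n\xi$ and $h=h_0+(n+m)\xi$, and put $D=\Gamma_0-h_0\ge0$. If $nD\le2m\Gamma_0$, expanding $(\Gamma_0+n\xi)^2(D-m\xi)$ gives

$$G(x)^2(G(x)-h)_+\le\Gamma_0^2D+\Gamma_0(2nD-m\Gamma_0)\,\xi,\tag{20}$$

provided that either $D\ge m\xi$ or $2nD\ge m\Gamma_0$.

For $d\ge6$ we need only the constant $p$. Harmonicity of $\Gamma$ at $(1)$ and $(1,1)$, together with $\Gamma(2)\ge p^2$ and $\Gamma(2,1)\ge p\,\Gamma(1,1)$, yields

$$\Gamma(1,1)\le y_0=\frac{qp-1-p^2}{q-2},\qquad\Gamma(1^3)\le h_0=\frac{(q-2p)y_0-2p}{q-4}.\tag{21}$$

By Eq. (7) and monotonicity, $G\le y_0+2\xi$ at the $q^2/2$ sites with $|x|_1=2$, and $G\le h=h_0+3\xi$ at all more distant sites. We use $(y_0,h_0)=(0.02457,\,0.01003)$ for $d=6$ and $(0.01621,\,0.00524)$ for $d=7$.

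For $d=5$ we quote known values of the lattice Green function [19, 20]. They give $B<1.935$, $\Gamma(2,1,1)<0.00775$, $\Gamma(1^5)<0.00798$, and the following bounds $G\le\Gamma_0+n\xi$.

| Sites | $(1,1)$ | $(1^3)$ | $(2)$ | $(1^4)$ | $(2,1)$ and $(3)$ |
|---|---|---|---|---|---|
| Number | 40 | 80 | 10 | 80 | 90 |
| $n$ | 2 | 3 | 4 | 4 | 5 |
| $\Gamma_0$ | 0.04100 | 0.01925 | 0.02379 | 0.01155 | 0.01209 |

At every other site with $|x|_1\ge2$, $G$ is at most $G(2,1,1)$ or $G(1^5)$. Hence it is at most $h=0.00798+6\xi$.

The conditions for Eq. (20) hold in all these cases. The only one that involves $\xi$ concerns the sites $(1,1)$ for $d=5$, and it requires $\xi\le0.008$.

### B. Dimensions 5, 6 and 7

We start from Fisher's bound $t\ge t_0$. For $d=5,6$ we use $\mu\le8.8602$ and $\mu\le10.8886$ [5]. For $d=7$ we use $\mu<12.9375$, which holds because $\mu$ is at most the positive root of $x^3-12x^2-12x-1$ [6, 19]. By Eq. (6), this gives preliminary bounds $\Delta\le\Delta_0$ and $\xi\le\xi_0$. They are listed in Table 1, together with $p$ (from [21]) and $\bar B$.

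Suppose that $\Delta\ge\Delta_*$, where $\Delta_*$ is the number claimed in the Theorem. Then $t\le t_*$, where $t_*$ is the value of $t$ at $\Delta=\Delta_*$. With $\kappa=(W^{-1}-\omega)/\Omega$, Eq. (6) reads

$$g=p-\kappa\Delta+(1+\kappa)\xi .$$

Put $g_*=p-\kappa\Delta_*$. In all three dimensions $|dt/d\Delta|=2t^2/(1-t^2)<\kappa$, and so

$$g\le g_*+(1+\kappa)\xi,\qquad u\le g_*-t_*+(1+\kappa)\xi.\tag{22}$$

We insert these bounds in $\gamma=u/(1-tg)$, $\alpha$, $\alpha_1$, $\theta$, $L$ and $P$. We also replace $t$ by $t_*$, except in the denominator of $\theta$, where we use $t_0$. The resulting majorants $\theta(\xi)$, $L(\xi)$ and $P(\xi)$ are power series in $\xi$ with nonnegative coefficients.

By Eq. (8), $V\le\lambda(1+\Delta/\Omega)^2-1-q(p-\kappa\Delta)^2$. This expression has slope less than 1 for $\Delta\le\Delta_0$. If $V_*$ bounds its value at $\Delta_*$, then Eqs. (19) and (20) give

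$$S\le S_0+S_1\xi+h\,(\Delta-\Delta_*),$$

where $S_0+S_1\xi$ is $hV_*$ plus the sum of the right-hand sides of Eq. (20).

Let $\Gamma_0$ now denote the bound on $\Gamma(1,1)$, and put $g_0=p-\kappa\Delta_0$. Then

$$X\ge X_0=t_0\,\frac{g_0-t_*\Gamma_0}{1-t_0g_0}.$$

For $d=5,6,7$, the product $\alpha G(1,1)$ is below $0.0570$, $0.0308$ and $0.0240$, and in each case this is less than $4X_0$. We may therefore use the nonzero value of $Y$.

Since $Ph<0.026$, the right-hand side of Eq. (18) is at most $Q(\xi)+0.026(\Delta-\Delta_*)$, where

$$Q(\xi)=L(\xi)+P(\xi)(S_0+S_1\xi)-Z,\qquad Z=16\,\theta(0)\,c_q\,q(q-2)X_0^3 .$$

By Eq. (6), the left-hand side is at least $M(\xi)+0.13(\Delta-\Delta_*)$, where

$$M(\xi)=\frac{qt_0}{1-t_0^2}\left[\frac\omega\Omega\Delta_*+\Big(1-\frac\omega\Omega\Big)\xi\right].$$

Thus Eq. (18) requires $M(\xi)\le Q(\xi)$ for some $\xi\in[0,\xi_0]$. But $M$ is linear, $Q$ is convex, and Table 1 shows that $Q<M$ at both endpoints. This contradiction proves $\Delta<\Delta_*$.

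Table 1. Evaluation of the formulas of Sec. V.B. From $V_*$ on, entries are rounded up, except $X_0$, $Z$ and $M$, which are rounded down.

| | $d=5$ | $d=6$ | $d=7$ |
|---|---|---|---|
| $p$ | 0.1351786 | 0.1047155 | 0.0858449 |
| $\bar B$ | 1.935 | 1.534 | 1.375 |
| $\Delta_0$; $\xi_0$ | 0.027247; 0.007 | 0.01380; 0.0028 | 0.02247; 0.0037 |
| $\kappa$ | 0.065875 | 0.032115 | 0.018882 |
| $\Delta_*$ | 0.0175 | 0.0063 | 0.0024 |
| $t_*$ | 0.1131164 | 0.0919669 | 0.0775367 |
| $g_*$ | 0.1340258 | 0.1045132 | 0.0857996 |
| $V_*$ | 0.2802 | 0.1015 | 0.0469 |
| $10^3S_0$; $S_1$ | 4.973; 1.70 | 1.651; 0.364 | 0.5283; 0.185 |
| $X_0$; $10^3Z$ | 0.01475; 0.443 | 0.009459; 0.1896 | 0.006548; 0.0929 |
| $10^3L(0)$; $10^3L(\xi_0)$ | 1.052; 1.983 | 0.3566; 0.543 | 0.1496; 0.320 |
| $P(0)$; $P(\xi_0)$ | 0.4676; 0.4811 | 0.4886; 0.4938 | 0.5074; 0.5142 |
| $10^3Q(0)$; $10^3M(0)$ | 2.935; 2.946 | 0.974; 0.979 | 0.325; 0.330 |
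| $10^3Q(\xi_0)$; $10^3M(\xi_0)$ | 9.66; 9.77 | 1.68; 3.65 | 0.86; 3.84 |

### C. Dimensions $d\ge8$

Here $z\le1/16$, and rough estimates suffice. We take $\bar B=B$ and $Y=0$. In the Appendix we show that

$$W\le1.081,\qquad p\le z+3.2z^2,\qquad V_0:=\sum_{|x|_1\ge2}\Gamma(x)^2\le14z^2 .\tag{23}$$

Hence $\lambda=1+qp^2+V_0\le1.145$, $\omega\ge0.8$ and $0\le W^{-1}-\omega\le0.13$.

Fisher's bound with $\mu\le q-1$ gives $t\ge z+z^2$ and $\Delta\le1.14z$. By Eq. (6), $\delta\le3z^2$ and $\xi\le3z^2$. Eqs. (6) and (13) then give, in turn,

$$g\le z+6.2z^2,\qquad qt\le qK\le1.096,\qquad(q-1)t-1\le\frac{g-z}{1-g}\le6.8z^2,$$

$$u\le2.2z^2+\xi,\qquad\gamma\le1.01u,\qqu\alpha\le1.025,\qquad\alpha_1\le1.035 .$$

With $\theta\le1$ and $c_q\le1/6$, we obtain $P\le0.72$ and

$$L\le2.8u^2+z^2u\le16z^4+0.1\xi .$$

Eqs. (7), (8) and (21) give

$$S\le G(1,1)\,V\le(3.7z^2+2\xi)(14z^2+2.7\delta)\le52z^4+0.04\delta+0.18\xi .$$

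Since $qK\ge1$, Eq. (18) implies $0.8\delta+\xi\le54z^4+0.03\delta+0.23\xi$. Thus $\delta+\xi\le71z^4$, and

$$\Delta\le d(\delta+\xi)\le36z^3<5/d^3 .$$

Together with Sec. V.B, this proves Eq. (2).

### D. The limit of large dimension

We now know that $\delta,\xi=O(z^4)$. From the Appendix, $p=z+2z^2+7z^3+35z^4+O(z^5)$, and so

$$A_d=\tfrac12(q-1)-\tfrac32z^2-\tfrac{21}2z^3+O(z^4).\tag{24}$$

Eq. (2) gives $t=z+z^2+O(z^3)$ and $\gamma=z^2(1+O(z))$. Therefore $R=O(z^5)$ and $L=2z^4(1+O(z))$.

Furthermore, $y_0=2z^2(1+O(z))$, $h_0=O(z^3)$, $V=O(z^2)$ and $X=z^2(1+O(z))$. For large $d$ we may thus take $Y=4z^4(1+O(z))$, while Eq. (19) gives $S\le4z^4(1+O(z))$. The leading terms cancel, and $\alpha^3S-Y=O(z^5)$.

Eq. (18) now gives $\omega\delta+\xi\le2z^4(1+O(z))$. Hence

$$\Delta\le\frac\Omega\omega(\omega\delta+\xi)\le z^3(1+O(z)).$$

The proof of the Theorem is complete.

## VI. COMPARISON WITH SIMULATIONS AND EARLIER BOUNDS

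### A. Critical temperature

Table 2 converts the Theorem into bounds on $\beta_c$.

Table 2. Critical inverse temperatures. The simulation values are those of [2], as rounded in [1].

| | $d=5$ | $d=6$ | $d=7$ |
|---|---|---|---|
| $m$-vicinity formula (1) | 0.11270 | 0.09175 | 0.07742 |
| Lower bound from [4–6] | 0.113347 | 0.092098 | 0.077471 |
| **New lower bound** | **0.113602** | **0.092227** | **0.077692** |
| Simulation | 0.11392 | 0.09230 | 0.07771 |
| Upper bound from $\Delta\ge0$ | 0.114064 | 0.092337 | 0.077722 |
| Upper bound from [7] | 0.115631 | 0.093081 | 0.078137 |

In each dimension the whole proven interval is narrower than the error of Eq. (1), and the value given by Eq. (1) lies outside it.

For $d=6$ no improvement of the upper bounds on $\mu$ could give our result. It is known that $\mu\ge10.874038$ [19], so Fisher's inequality can never yield more than $0.092223$.

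### B. The $1/d$ expansion

The Theorem and Eq. (24) imply

$$\frac1{\beta_c}=q-1-\frac4{3q}-\frac{13}{3q^2}-\frac{b_q}{q^3},\qquad\frac{979}{45}-O(z)\le b_q\le\frac{1069}{45}+O(z).$$

The first four terms are those of Fisher and Gaunt [3], and their fifth coefficient is $979/45$. Our lower bound on $\beta_c$ therefore agrees with their series through five terms.

Eq. (1) reproduces two terms. Fisher's inequality reproduces three, even with the exact connective constant: $\mu=q-1-z-3z^2+O(z^3)$ [22], whereas the Theorem gives $\coth\beta_c=q-1-z-4z^2+O(z^3)$.

### C. Critical energy

The energy per spin is $-dg$. Eq. (6) and the Theorem give

$$p-\kappa\Delta_*\le g\le p+\frac{(1+p)\Delta_*}{A_d+1}.$$

For $d=5,6,7$, the modulus of the critical energy thus lies in $[0.6701,\,0.6941]$, $[0.6270,\,0.6348]$ and $[0.6005,\,0.6034]$. The Gaussian approximation of [1] gives $0.5635$, $0.5505$ and $0.5419$.

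## VII. DISCUSSION

We summarize what the method gives and where it stops.

*1)* For all $d\ge5$, the formula $\coth2\beta_c\approx d-(d-1)p$ has no adjustable parameter, and its error has a known sign and an explicit bound. The relative error in $\beta_c$ is $O(d^{-4})$. The constant in Eq. (2) is not optimal. For a given $d$, the calculation of Sec. V.B is the more accurate way to use Eq. (18).

*2)* No simulation enters the proof. The numerical inputs quoted from the literature are $p$ for $d=5,6,7$, the Green function values and $B$ for $d=5$, and the bounds of [5] on $\mu$, which serve only as a starting point. For $d\ge8$ no numerical input is needed.

*3)* The argument requires $B<\infty$, so it gives no lower bound on $\beta_c$ for $d=3,4$. The sum rule of Sec. III uses the nearest-neighbor form of the interaction. We do not address longer-range couplings or the jump of the heat capacity studied in [1].

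## APPENDIX. RANDOM WALK CONSTANTS

### A. Tails of the return series

Let $r_m=\int\phi^m$, where $\phi=1-\varepsilon/d$, be the probability that the walk is at its starting point after $m$ steps. Then $W=\sum_mr_m$ and $B=\sum_m(m+1)r_m$, and only even $m$ contribute. Direct counting gives

$$r_2=z,\qquad r_4=3z^2-3z^3,\qquad r_6=15z^3-45z^4+40z^5,\qquad r_8=105z^4+O(z^5).$$

Integration by parts gives $r_{n+1}=(n/d)\int\phi^{n-1}\,d^{-1}\sum_i\sin^2k_i$. Since $d^{-1}\sum_i\sin^2k_i\le1-\phi^2$, for odd $n$ we have

$$(n+d)\,r_{n+1}\le n\,r_{n-1}.\tag{A1}$$

Let $\tau=\sum_{m\ge8}r_m=W-1-r_2-r_4-r_6$. We sum Eq. (A1) over odd $n$ from 7 to a large cutoff, first as it stands and then multiplied by $n-7$. Dropping the last term on the left and removing the cutoff, we find

$$\tau\le\frac{7r_6}{d-2},\qquad\sum_{m\ge8}(m+1)r_m\le\frac{9(d-2)}{d-4}\,\tau .\tag{A2}$$

The second inequality, with the known values of $W$, gives $B<1.534$ for $d=6$ and $B<1.375$ for $d=7$.

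Summing from $n=9$ instead shows that $\sum_{m\ge10}r_m=O(z^5)$. Hence $W=1+z+3z^2+12z^3+60z^4+O(z^5)$, which gives the expansion of $p$ used in Sec. V.D.

### B. Bounds for $d\ge8$

Put $w=W-1$. For $z\le1/16$ we have $r_6\le15z^3-42z^4$, and Eq. (A2) gives $r_6+\tau\le r_6(1+10z)/(1-4z)$. It follows that

$$z+3z^2+9z^3\le w\le z+3z^2+24z^3 .$$

Thus $W\le1.081$ and $p=w/(1+w)\le z+2z^2+19z^3\le z+3.2z^2$.

By Parseval's identity,

$$W^2V_0=B-W^2-qw^2=\sum_{m\ge2}(m-1)r_m-(q+1)w^2 .$$

Eq. (A2) gives $\sum_{m\ge8}(m-1)r_m\le11.5\,\tau\le13.5\,r_6$. The lower bound on $w$ gives $(q+1)w^2\ge z+7z^2+33z^3$. Therefore

$$V_0\le3r_4+18.5\,r_6-7z^2-33z^3\le2z^2+z^3(235.5-777z)\le14z^2 ,$$

which completes the proof of Eq. (23).
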